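\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}

\begin{document}

\title{Generation of sutured manifolds with arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni proved that if $F$ is connected, then the sutured manifolds with the sutured boundary of $F\times[0,1]$ are generated by one manifold through surgery triads. We determine all compact oriented surfaces $F$ for which one manifold suffices. There is one disconnected family, and its generator is not a sum of products. For an arbitrary sutured boundary of genus $g$, the number of generators is at most the Catalan number $C_g$ and can be at least $(3^{g-1}+1)/2$. If $R_\pm$ are planar, one generator suffices exactly when the dual graph of the sutures is planar and has no two disjoint cycles. We also compute the exact number of generators for an infinite family of boundaries.
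\end{abstract}

\section{Introduction}

Many Floer theories of $3$--manifolds send surgery triads to exact triangles. A map between two such theories which respects the triangles is an isomorphism as soon as it is one on a generating set, so it is useful to know how small a generating set can be. We follow the terminology of \cite{Ni}.

\begin{defn}
Three oriented $3$--manifolds form a {\it surgery triad} if they are the $\infty$--, $0$-- and $1$--surgeries on one framed knot. A set of manifolds is {\it closed} if it contains the third member of a triad whenever it contains the other two. We write $\langle\cG\rangle$ for the smallest closed set containing $\cG$, and say that $\cG$ {\it generates} it.
\end{defn}

\begin{thm}[Ni \cite{Ni}]\label{thm:Ni}
Let $F$ be a compact, oriented, connected surface. The product sutured manifold $F\times[0,1]$ generates the set $\cX(F)$ of connected sutured manifolds $(M,\gamma)$ with $R_\pm(\gamma)\cong F$.
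\end{thm}

Before this, Baldwin and Bloom \cite{BB} had found a finite generating set for bordered manifolds with connected boundary, and Culler \cite{Culler} had bounded the size of such sets from below using homology mod $2$.

In this paper $R_\pm$ are arbitrary. Surgery does not change the sutured boundary, so we fix it. The genus of a disconnected surface means the sum of the genera of its components.

\begin{defn}
A {\it sutured surface} $\Sigma=(S,\gamma)$ is a closed oriented surface $S$ with a finite set $\gamma$ of disjoint simple closed curves, the {\it sutures}. They cut $S$ into {\it regions}, which carry signs that are opposite across each suture. The {\it dual graph} has a vertex for each region and an edge for each suture.

Let $\cX(\Sigma)$ be the set of connected sutured manifolds with boundary $\Sigma$, up to orientation-preserving diffeomorphisms that take each suture and each region to itself. Let $\mu(\Sigma)$ be the least size of a generating set of $\cX(\Sigma)$.
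\end{defn}

Write $\Sigma_F$ for the sutured boundary of $F\times[0,1]$. Disk and sphere components of $F$ contribute only spheres to $\Sigma_F$ and do not affect $\mu$. Our main theorem gives the exact range of surfaces for which one generator suffices.

\begin{thm}\label{thm:Main}
Let $F$ be a nonempty compact oriented surface with no disk or sphere components. Then $\mu(\Sigma_F)=1$ if and only if either $F$ is connected, or $F$ is the disjoint union of an annulus and a connected surface $F_1$ of genus at least $2$.

In the second case, a generator is the exterior of $c\times\{\frac12\}\subset F_1\times[0,1]$ with two meridional sutures, where $c$ is non-separating. The connected sum of the two products is not a generator.
\end{thm}

The next theorem treats other boundaries. In particular it decides whether $\mu=1$ whenever at most one region is non-planar, and it shows that $\mu=1$ whenever $R_+$ and $R_-$ are connected, whatever their genera.

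\begin{thm}\label{thm:One}
Let $\Sigma$ be a sutured surface.
\begin{itemize}
\item[(a)] If the genus of some region $R$ is at least the genus of $S\setminus R$, then $\mu(\Sigma)=1$. If the genus of $R$ exceeds the sum of the genera of the other regions, this condition on $R$ is also necessary.
\item[(b)] If all regions are planar, then $\mu(\Sigma)=1$ if and only if the dual graph is planar and has no two vertex-disjoint cycles.
\end{itemize}
\end{thm}

For the number of generators we have the following.

\begin{thm}\label{thm:Count}
Let $\Sigma=(S,\gamma)$ be a sutured surface of genus $g$.
\begin{itemize}
\item[(a)] $\mu(\Sigma)\le C_g=\frac1{g+1}\binom{2g}{g}$.
\item[(b)] If $\Sigma$ consists of $g\ge1$ tori, each with two essential sutures, then $\mu(\Sigma)\ge(3^{g-1}+1)/2$. Hence {\rm(a)} is sharp for $g\le4$.
\item[(c)] Suppose that $S$ has two components $S_1,S_2$, that $S_k$ has genus $h_k+n_k$, and that $S_k$ has a region $R_k$ of genus $h_k$ with $S_k\setminus R_k$ of genus $0$. Then
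\[
\mu(\Sigma)=\max\left\{1,\binom{n_1+n_2}{n_1+h_1-h_2}\right\}.
\]
\end{itemize}
\end{thm}

\begin{rem}
Sutures and regions are labeled in $\cX(\Sigma)$. Our upper bounds remain true if the labels are forgotten, while our lower bounds concern the labeled sets. Two questions remain open here. We do not decide whether $\mu=1$ for every $\Sigma$ with two or more non-planar regions. Also, the bounds in (a) and (b) of Theorem~\ref{thm:Count} differ for $g\ge5$.
\end{rem}

\begin{rem}
Theorem~\ref{thm:Count}(a) is a short consequence of the theorem of Baldwin and Bloom. As their paper does not seem to be available, we prove their theorem in Proposition~\ref{prop:BB}. Theorem~2 of \cite{Culler} asserts that a certain proper subset of their generators suffices, which would improve (a). That subset fails to generate in genus $6$ (Remark~\ref{rem:Culler}), so we do not use it. The use of Lagrangians for lower bounds is Culler's idea.
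\end{rem}

\section{Preliminaries}

In this section we set up surgery near the boundary, homological obstructions to generation, and a finite family of handlebodies. For Lickorish's generators and the lantern relation, see \cite{FM}.

\subsection{Surgery near the boundary}

Let $\cB(S)$ be the set of compact, connected, oriented $3$--manifolds with boundary identified with $S$, up to diffeomorphism relative to the boundary. By the relative Lickorish--Wallace theorem, any two of them differ by surgery on a link.

Given $M\in\cB(S)$ and a simple closed curve $c\subset S$, push $c$ into $M$ with the surface framing. Let $Z_cM$ be the $0$--surgery and $T_cM$ the $(-1)$--surgery on it. The operator $T_c$ changes the boundary identification by a Dehn twist, so the $T_c$ give an action of the mapping class group. If $S$ is connected of genus $g$, a {\it meridian system} of a handlebody is a set of $g$ disjoint curves which bound disks and have connected complement. It determines the handlebody in $\cB(S)$, and every curve disjoint from it bounds a disk.

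\begin{lem}\label{lem:Basic}
\begin{itemize}
\item[(1)] The manifolds $M,Z_cM,T_c^{\pm1}M$ form a triad, for either sign.
\item[(2)] The operators $Z_c,T_c^{\pm1}$ take triads to triads. Operators along disjoint curves commute.
\item[(3)] The curve $c$ bounds a disk in $Z_cM$. If $c$ bounds a disk in $M$, then $Z_cM\in\langle M\rangle$.
\item[(4)] If $c'$ is a band sum of $c$ with a disjoint curve that bounds a disk in $M$, then $Z_{c'}M=Z_cM$ and $T_{c'}M=T_cM$.
\item[(5)] If $M$ is a handlebody with meridian system $m_1,\dots,m_g$, and $c$ meets $m_1$ once and misses the other $m_i$, then $Z_cM$ is the handlebody with meridian system $c,m_2,\dots,m_g$.
\end{itemize}
\end{lem}
\begin{proof}
Parts (1) and (2) are clear. We get $Z_cM$ by attaching a $2$--handle along $c$ and then a $1$--handle with belt circle $c$. This gives (5) and the first claim of (3). If $c$ bounds a disk in $M$, then $T_cM=M$, and (1) gives the second claim. In (4), sliding across the disk is an isotopy of framed knots.
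\end{proof}

Call a curve disjoint from $\gamma$ a {\it twist curve}, and let $\Gamma$ be the group generated by the twists along twist curves. Then $\cX(\Sigma)=\cB(S)/\Gamma$, and $\mu(\Sigma)$ is the least size of a set $\cG\subset\cB(S)$ with $\langle\Gamma\cG\rangle=\cB(S)$. By Lemma~\ref{lem:Basic}, $\langle\Gamma\cG\rangle$ is preserved by $\Gamma$, and by $Z_c$ for every twist curve $c$. This description does not involve signs. From now on we allow any set $\gamma$ of disjoint curves, so the dual graph may be any multigraph.

We use Theorem~\ref{thm:Ni} in the following form.

\begin{lem}\label{lem:Collar}
Let $F\subset S$ be a compact connected subsurface. Let $\cS\subset\cB(S)$ be closed and invariant under twists along curves in $F$. If $M\in\cS$, then every surgery on a link in a collar $F\times[0,1]\subset M$ is in $\cS$.
\end{lem}
\begin{proof}
Let $P=F\times[0,1]$. Let $\mathcal T$ be the set of $W\in\cB(\partial P)$ such that replacing the collar by $W$ gives a member of $\cS$. This set is closed. Let $\widetilde\Gamma$ be the group of all orientation-preserving diffeomorphisms of $\partial P$ that preserve $F\times\{0\}$ and $F\times\{1\}$. Up to isotopy, each of them is the composition of a map $\phi\times\mathrm{id}$, which extends over $P$, and twists in the copy of $F$ lying in $S$. Hence $\mathcal T\supset\langle\widetilde\Gamma P\rangle$. The latter set is $\widetilde\Gamma$--invariant, so it is the preimage of a closed subset of $\cX(F)$ containing $P$. By Theorem~\ref{thm:Ni} it is all of $\cB(\partial P)$.
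\end{proof}

\begin{lem}\label{lem:Dominate}
If the genus of a region $R$ is at least the genus of $S\setminus R$, then $\mu(\Sigma)=1$.
\end{lem}
\begin{proof}
By compressing $R$ along disjoint curves, we can obtain a surface diffeomorphic to $\overline{S\setminus R}$ relative to the boundary. So some $M\in\cB(S)$ is obtained from a collar $R\times[0,1]$ by attaching $2$--handles. Every link in $M$ can be isotoped off their cocores into the collar. Lemma~\ref{lem:Collar} shows that $M$ is a generator.
\end{proof}

\begin{lem}\label{lem:Minor}
The number $\mu$ does not increase if we erase a curve of $\gamma$ or compress $S$ along a curve of $\gamma$. It does not change if we discard a sphere component of $S$, erase a curve bounding a disk region, or erase one of two curves cobounding an annular region.
\end{lem}
\begin{proof}
Erasing a curve can only enlarge $\Gamma$, and in the last two cases it does not change $\Gamma$. For a compression, attaching a $2$--handle gives a map $p\colon\cB(S)\to\cB(S')$. It takes triads to triads and commutes with the twists along twist curves. It is onto, because we can drill out an arc joining the two new disks. So it takes generating sets to generating sets. Capping off a sphere is a bijection which preserves triads.
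\end{proof}

Compressing deletes an edge of the dual graph, and erasing contracts one. So among surfaces with planar regions, $\mu$ does not increase on passing to a minor.

\subsection{Lagrangians}

Let $S$ have genus $g$, and let $H=H_1(S;\F_2)$. For $M\in\cB(S)$, the kernel $L_M$ of $H\to H_1(M;\F_2)$ is Lagrangian, and $T_c$ acts on it by the transvection along $[c]$. Every Lagrangian occurs: realize it by a handlebody bounded by the connected sum of the components of $S$, and attach $2$--handles along the necks.

A {\it pencil} is the set of three Lagrangians containing a given isotropic subspace $\Lambda$ of dimension $g-1$. A function from the Lagrangians to a field is {\it additive} if it sums to zero on every pencil. The next lemma is essentially in \cite{Culler}.

\begin{lem}\label{lem:Additive}
If $\phi$ is additive, then $\{M\mid\phi(L_M)=0\}$ is closed. If there are $r$ linearly independent additive functions which are all multiplied by one character of $\Gamma$, then $\mu(\Sigma)\ge r$.
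\end{lem}
\begin{proof}
Let $\widetilde L\subset H\oplus H_1(T^2;\F_2)$ be the Lagrangian of the knot exterior of a triad, and let $\Lambda=\widetilde L\cap H$. If $\dim\Lambda=g$, all three fillings have Lagrangian $\Lambda$. Otherwise $\dim\Lambda=g-1$ and $\widetilde L/\Lambda$ is the graph of an isomorphism $\Lambda^\perp/\Lambda\to H_1(T^2;\F_2)$, so the three fillings give the pencil of $\Lambda$. This proves the first claim. If $|\cG|<r$, some nonzero combination of the $r$ functions vanishes on $\cG$. It then vanishes on $\Gamma\cG$ and on $\langle\Gamma\cG\rangle$.
\end{proof}

There are two basic examples.
\begin{itemize}
\item An alternating $g$--form on $H$, evaluated on a basis of $L$, is additive over $\F_2$. In particular, for a subspace $U$ of dimension $g$, the function $\phi_U$ which equals $1$ exactly when $L\cap U=0$ is additive.
\item For a Lagrangian $L'$, the function $(-2)^{\dim L\cap L'}$ is additive over $\mathbb Q$. Indeed, if $\dim L'\cap\Lambda=k$ then $\dim L'\cap\Lambda^\perp=k+1$, so the exponents on the pencil are $k,k,k+1$. This function comes from the theory of dual polar spaces; see \cite{BlBr}.
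\end{itemize}

We write a symplectic basis of $H$ as pairs $(f_i,d_i)$, called {\it handles}. The Lagrangian of a {\it matching} of some of the handles is spanned by $f_i+f_j$ and $d_i+d_j$ for the matched pairs, and $d_i$ for the unmatched handles. The Lagrangians transverse to $I=\mathrm{span}(f_i)$ are the spaces
\[
L_X=\mathrm{span}\Big(d_i+\sum_jX_{ij}f_j\Big),\qquad X\text{ symmetric}.
\]
The transvection along $v\in I$ replaces $X$ by $X+vv^{\mathsf T}$.

\subsection{Handlebodies from non-crossing partitions}\label{sec:Model}

Let $Q$ be the complement in $S^2$ of the interiors of disjoint disks $D_0,\dots,D_g$, where $g\ge1$. Let $S=\partial(Q\times[0,1])$. A properly embedded arc $a\subset Q$ gives a curve $\partial(a\times[0,1])\subset S$, which we also call $a$.

Choose a disk in $Q$ meeting each $\partial D_i$ in one arc, the {\it right page}. The closure of its complement is another such disk, the {\it left page}. Number the $D_i$ in their cyclic order around the pages. Let $a_{ij}$ and $b_{ij}$ be the arcs from $D_i$ to $D_j$ in the left and right page respectively, and let $d_i=\partial D_i\times\{1\}$. The curves $d_i$, $b_{0i}$ $(1\le i\le g)$ and $a_{i,i+1}$ $(1\le i<g)$ are Lickorish's curves, so their twists generate the mapping class group. The classes $f_i=[b_{0i}]$ and $d_i$ form a symplectic basis.

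\begin{defn}
A {\it state} $\pi$ is a non-crossing partition of a subset of $\{1,\dots,g\}$ into {\it blocks}. The other indices in $\{1,\dots,g\}$ are {\it grounded}.

For each block $\beta$ choose a tree of disjoint arcs $a_{ij}$ spanning $\beta$. Let $e_\beta\subset Q\times\{1\}$ be the boundary of a thin neighborhood of this tree and its disks. The {\it arcs of $\pi$} are the tree arcs and the arcs $b_{0i}$ with $i$ grounded. Together with the $e_\beta$, they form the meridian system of a handlebody $Y_\pi\in\cB(S)$. We write $Y$ for $Y_\pi$ when every index is a singleton block.
\end{defn}

The choice of trees does not matter. The curve $e_\beta$ is independent of it, and every $a_{ij}$ with $i,j\in\beta$ misses the tree that joins consecutive elements of $\beta$.

\begin{lem}\label{lem:Moves}
In {\rm(a)--(c)} we have $Z_cY_\pi=Y_{\pi'}$.
\begin{itemize}
\item[(a)] {\rm(Detach.)} $c=d_i$, where $\{i\}$ is not a block, and $\pi'$ makes $i$ a singleton block.
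\item[(b)] {\rm(Merge.)} $c=a_{ij}$ joins different blocks $\beta,\beta'$ and crosses no arc of $\pi$, and $\pi'$ unites them.
\item[(c)] {\rm(Ground.)} $i$ lies in a block $\beta$, either $c=b_{0i}$ or $c=a_{ij}$ with $j=i\pm1$ grounded, and $\pi'$ grounds all of $\beta$.
\item[(d)] {\rm(Slide.)} If a simple closed curve $e\subset Q$ misses the arcs of $\pi$ and an arc $a$, then $Z_aY_\pi$ is unchanged when $a$ is replaced by a band sum with $e$.
\end{itemize}
\end{lem}
\begin{proof}
In (a), if $i$ lies in a block, choose a tree with $i$ as a leaf. In (b), replace $e_{\beta'}$ in the meridian system by $e_{\beta\cup\beta'}$, the band sum of $e_\beta$ and $e_{\beta'}$ along $c$. Now, in each of (a)--(c), the curve $c$ meets one curve of the system once and misses the others. The new system given by Lemma~\ref{lem:Basic}(5) can be made disjoint from that of $\pi'$, so it defines $Y_{\pi'}$.

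In (d), both $e\times\{0\}$ and $e\times\{1\}$ miss the meridian system and so bound disks. Apply Lemma~\ref{lem:Basic}(4) twice.
\end{proof}

One case of (d) will be used several times:
\begin{equation}\label{eq:Slide}
Z_{a_{ij}}Y_\pi=Z_{b_{ij}}Y_\pi\quad\text{if the indices strictly between $i$ and $j$ form a union of blocks.}
\end{equation}

\begin{prop}[Baldwin--Bloom]\label{prop:BB}
The handlebodies $Y_\pi$ generate $\cB(S)$.
\end{prop}
\begin{proof}
Let $\cS$ be the set they generate, and let $c$ be one of Lickorish's curves. Either Lemma~\ref{lem:Moves} applies to $Z_cY_\pi$, or $c$ misses the meridian system of $Y_\pi$. In both cases $Z_cY_\pi\in\cS$, so $T_c^{\pm1}Y_\pi\in\cS$. By Lemma~\ref{lem:Basic}(2), $T_c^{\pm1}\cS\subset\cS$. Thus $\cS$ is invariant under the mapping class group. Every link in $Y$ can be isotoped into a collar of $S$, so Lemma~\ref{lem:Collar} finishes the proof.
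\end{proof}

\begin{rem}\label{rem:Culler}
Let $g=6$. For a three-element set $J$ of indices, let $\phi_J=\phi_U$, where $U$ is spanned by the handles in $J$. Examining one block at a time, we see that $\phi_J$ equals $1$ on $Y_\pi$ exactly when $\pi$ consists of three pairs, each meeting $J$ once. There are five non-crossing perfect matchings. The function $\phi_{123}+\phi_{124}+\phi_{125}$ vanishes on
\[
(12)(34)(56),\quad(12)(36)(45),\quad(16)(23)(45),\quad(16)(25)(34),
\]
and equals $1$ on $(14)(23)(56)$. By Lemma~\ref{lem:Additive}, this last handlebody is not generated by the other $Y_\pi$. It is omitted from the set $M_6$ of \cite{Culler}, so $M_6$ does not generate. The lower bound in \cite{Culler} is not affected.
\end{rem}

Finally, let $G$ be a connected plane graph with $g+1$ faces. Take the $D_i$ in the faces, so that $Q$ is a neighborhood of $G$, with a disk for each vertex and a band for each edge. The cocores of the bands give curves which cut $S$ into planar regions with dual graph $G$. We call this the {\it model} of $G$.

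\section{The number of generators}

In this section we prove Theorem~\ref{thm:Count}.

\begin{proof}[Proof of Theorem~\ref{thm:Count}(a)]
The case $g=0$ follows from Lemma~\ref{lem:Dominate}. By Lemma~\ref{lem:Minor} we may tube the components of $S$ together, adding the necks to $\gamma$. We may then enlarge $\gamma$ until it contains $g$ curves with connected complement. Identify these with the $b_{0i}$. By Lemma~\ref{lem:Moves}(c), every $Y_\pi$ is obtained from a state with no grounded index by operators $Z_c$ along twist curves. There are $C_g$ such states, and Proposition~\ref{prop:BB} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Count}(b)]
Let $f_i$ be the class of the sutures on the $i$th torus. For $x,y\in\F_2^g$, define a character of the additive group of symmetric matrices by
\[
\chi_{x,y}(X)=(-1)^{x^{\mathsf T}Xx+x^{\mathsf T}Xy+y^{\mathsf T}Xy}.
\]
Then
\begin{equation}\label{eq:Gauss}
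(-2)^{\mathrm{corank}\,X}=(-2)^{-g}\sum_{x,y}\chi_{x,y}(X).
\end{equation}
Indeed, both sides are invariant under congruence and multiplicative under block sums, and they agree on $(0)$, $(1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

For $\chi=\chi_{x,y}$, consider the additive function
\[
\psi_\chi(L)=\sum_X\chi(X)(-2)^{\dim L\cap L_X}.
\]
We have $\dim L_X\cap L_{X'}=\mathrm{corank}(X+X')$. So by (\ref{eq:Gauss}), $X\mapsto\psi_\chi(L_X)$ is a nonzero multiple of $\chi$. Distinct characters therefore give independent functions.

The twist along $f_i$ multiplies $\psi_\chi$ by $\chi(f_if_i^{\mathsf T})$, which is $-1$ when $(x_i,y_i)\ne(0,0)$. Since $\chi_{x,y}(vv^{\mathsf T})=1$ exactly when $x\cdot v=y\cdot v=0$, the character determines the span of $x$ and $y$. The $3^g$ pairs with all $(x_i,y_i)\neq(0,0)$ have $1+(3^g-3)/6=(3^{g-1}+1)/2$ different spans. Apply Lemma~\ref{lem:Additive}. For $g=1,2,3,4$ this number is $1,2,5,14$, which equals $C_g$.
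\end{proof}

The lower bound in (c) holds more generally.

\begin{lem}\label{lem:Binomial}
Let $\Sigma=\Sigma_1\sqcup\Sigma_2$. Suppose that $\Sigma_k$ has genus $h_k+n_k$, and that the genera of its regions sum to $h_k$. Then $\mu(\Sigma)\ge\binom{n_1+n_2}{n_1+h_1-h_2}$.
\end{lem}
\begin{proof}
For $\Sigma_k$ choose $h_k$ {\it genus handles} lying in the regions, and $n_k$ further handles whose $f_i$ span the classes of the sutures. The class of a twist curve in $\Sigma_k$ lies in the span of the genus handles and the $f_i$.

Call $(A_1,A_2)$ a {\it full pair} if $A_k$ is a set of handles of $\Sigma_k$ containing all its genus handles, and $|A_1|=|A_2|$. By Vandermonde's identity there are $\binom{n_1+n_2}{n_1+h_1-h_2}$ full pairs. Given one, let $U$ be spanned by all $f_i$ with $i\notin A_1$ and all $d_j$ with $j\in A_2$. Then $\dim U=g$. Twist curves in $\Sigma_1$ are orthogonal to $U$, and those in $\Sigma_2$ lie in $U$. So $\phi_U$ is $\Gamma$--invariant.

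For a full pair $(A_1',A_2')$, let $L$ be the Lagrangian of a matching of $A_1'$ with $A_2'$. If $j\in A_2\setminus A_2'$, then $d_j\in L\cap U$. If $i\in A_1'\setminus A_1$ is matched with $j$, then $f_i+f_j\in L\cap U$. Hence $L\cap U=0$ forces the two full pairs to be equal, and the converse is clear. So the functions $\phi_U$ are independent, and Lemma~\ref{lem:Additive} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Count}(c)]
Only the upper bound remains. Assume $h_1\ge h_2$. By Lemma~\ref{lem:Dominate} we may assume $h_1\le h_2+n_2$. By Lemma~\ref{lem:Minor} we may work with $S_1\#S_2$, with the sum taken in $R_1$ and $R_2$ and the neck added to $\gamma$.

Draw a plane graph with vertices $u_1,u_2$ joined by an edge. At $u_k$ draw, side by side, $h_k$ loops and one bundle of parallel edges for each component of $S_k\setminus R_k$. The bundle goes to a new vertex and has one edge for each boundary circle of that component. The model of this graph is $S_1\#S_2$, and $R_k$ corresponds to the disk of $u_k$ together with the bands of its loops.

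Let $D_0$ lie in the outer face. The other faces at $u_k$ form {\it side $k$}, and those inside loops are {\it genus indices}. In the disk of $u_k$, take a disk meeting $\partial D_0$ and each $\partial D_i$ of side $k$ in one arc. Join these two disks by a strip along $\partial D_0$ to get the right page. By placing the loops suitably, we can arrange that side $1$ precedes side $2$, and that the genus indices are last on side $1$ and first on side $2$.

Every $b_{0i}$ is a twist curve. So is $b_{ij}$ for $i,j$ on the same side, and so is $d_i$ for a genus index $i$. By Lemma~\ref{lem:Moves} and (\ref{eq:Slide}), the following moves preserve any set $\langle\Gamma\cG\rangle$:
\begin{itemize}
\item grounding a block;
\item detaching a genus index;
\item merging along $a_{ij}$, if $i,j$ are on the same side and the indices between them form a union of blocks.
\end{itemize}

Given a state, keep from each block that meets both sides the two consecutive elements on different sides, and make all other indices singletons. The original state is recovered by merges and groundings. So it suffices to generate the non-crossing matchings between the two sides. These correspond to pairs $(A_1,A_2)$ of subsets of the sides with $|A_1|=|A_2|$.

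Detaching a matched genus index {\it deletes} its pair. A merge followed by a detachment {\it shifts} a matched genus index to a singleton on the same side, provided only singletons lie between them.

Suppose $|A_1|\ge h_1$. Replace the last $h_1$ elements of $A_1$ and the first $h_2$ elements of $A_2$ by the genus indices. This gives a full pair, from which $(A_1,A_2)$ is recovered by shifts.

Suppose $|A_1|<h_1$. Enlarge $A_2$ to a set of size $h_1$ and match it with the genus indices of side $1$. This state is covered by the previous case. Deletions give a state $(A_1',A_2)$ in which $A_1'$ consists of genus indices. Shift $A_1'$ to the last $|A_1|$ indices of side $1$, and from there to $A_1$.

Thus the full pairs generate, by Proposition~\ref{prop:BB}.
\end{proof}

\section{Boundaries with one generator}

In this section we prove Theorem~\ref{thm:One}.

\begin{proof}[Proof of Theorem~\ref{thm:One}(a)]
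The first claim is Lemma~\ref{lem:Dominate}. For the second, let $h$ be the genus of $R$, let $h'$ be the sum of the genera of the other regions, and let $h'+n$ be the genus of $S\setminus R$. Suppose $h'<h<h'+n$. Compress along $\partial R$. Lemmas~\ref{lem:Minor} and \ref{lem:Binomial} give $\mu(\Sigma)\ge\binom n{h-h'}\ge2$.
\end{proof}

For the rest of this section all regions are planar, and $G$ is the dual graph. The sutures span a Lagrangian $I$. It is the quotient of the space of sets of edges by the stars of the vertices. The class of a twist curve is a sum of edges at one vertex.

The quadratic forms in the next proof are the linking number and the van Kampen--Wu invariant of spatial graphs; compare \cite{NTH}.

\begin{lem}\label{lem:Obstruct}
If $G$ has two disjoint cycles or is not planar, then $\mu(\Sigma)\ge2$.
\end{lem}
\begin{proof}
We first find a nonzero quadratic form $q$ on $I$ which vanishes on every sum of edges at one vertex. For disjoint cycles $C,C'$, take $q(A)=|A\cap C|\,|A\cap C'|$ mod $2$. If $G$ is not planar, then by Lemma~\ref{lem:Minor} we may assume $G=K_5$ or $K_{3,3}$. Let $q(A)$ be the number of pairs of disjoint edges in $A$, mod $2$. In both graphs the edges disjoint from a given edge form a cycle. So the stars lie in the radical of the polar form of $q$. As $q$ vanishes on stars, it descends to $I$.

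Suppose $M$ is a generator. Since $\phi_I$ is $\Gamma$--invariant and nonzero, $L_M\cap I=0$. Choose a symplectic basis with $f_i\in I$ and $d_i\in L_M$, so that $L_M=L_0$. Write $q(v)=\sum_{i\le j}q_{ij}v_iv_j$. The entries $X_{ij}$ are Pl\"ucker coordinates of $L_X$. Hence $L_X\mapsto\sum_{i\le j}q_{ij}X_{ij}$ is the restriction of a nonzero additive function. It vanishes on $\Gamma L_M$, since twists add matrices $vv^{\mathsf T}$ with $q(v)=0$. This contradicts Lemma~\ref{lem:Additive}.
\end{proof}

For the converse we use the following theorem; see \cite{KKY} for this statement.

\begin{thm}[Lov\'asz \cite{Lovasz}]\label{thm:Lovasz}
A multigraph of minimum degree at least $3$ with no two disjoint cycles is $K_5$, or a wheel with possibly multiple spokes, or $K_{3,p}$ together with a loopless multigraph on the class of size $3$, or has a vertex meeting every cycle.
\end{thm}

\begin{lem}\label{lem:Wheel}
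If $G$ is a wheel, then $\mu(\Sigma)=1$.
\end{lem}
\begin{proof}
Use the model of $G$ with $D_0$ in the outer face. For the left page take the disk of the hub, extended to $D_0$ by a thin strip along one spoke. The arcs $a_{ij}$ with $i,j\ge1$ lie in the disk of the hub, and the arcs $b_{0i}$ are the cocores of the rim edges. All of them are twist curves. Every $Y_\pi$ is obtained from $Y$ by merges and groundings, so $Y$ is a generator.
\end{proof}

\begin{lem}\label{lem:Bipyramid}
If $G$ is $K_{3,2}$ together with a triangle with multiple edges on the class of size $3$, then $\mu(\Sigma)=1$.
\end{lem}
\begin{proof}
Draw $G$ with the triangle along the equator and the other two vertices at the poles. The disks $D_i$ lie along three lines of longitude $\rho_1,\rho_2,\rho_3$, numbered eastward, with at least two disks on each. These lines cut the sphere into lunes $E_{12},E_{23},E_{31}$, each containing one vertex of the triangle. An arc of $Q$ inside one lune is isotopic to a twist curve.

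Define a simple closed curve $\ell$ through the disks as follows. It runs down $\rho_1$, crosses $E_{12}$ to the top disk of $\rho_2$, and runs down $\rho_2$. It then crosses $E_{23}$ to the bottom disk of $\rho_3$, runs up $\rho_3$, and crosses $E_{31}$ to the top disk of $\rho_1$. Call the three crossings {\it gaps}. The curve $\ell$ cuts $Q$ into two pages, and we take the right page to be on its right. Let $D_0$ be the bottom disk of $\rho_1$.

If $D_i$ is on $\rho_2$, the arc $b_{0i}$ follows $\ell$ forward and lies in $E_{12}$. Otherwise it can be drawn following $\ell$ backward, and then it lies in $E_{31}$. So every $b_{0i}$ is a twist curve. It now suffices to obtain each state with no grounded index from $Y$.

A block cuts $\ell$ into intervals, at most one of which contains two or more gaps. Discard one interval for each block, so that those remaining contain at most one gap each. The arcs $a_{ij}$ joining the ends of the remaining intervals form spanning trees of the blocks. No two remaining intervals cover $\ell$, since there are three gaps. As the partition is non-crossing, any two of them are nested or have disjoint interiors.

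Merge along these arcs, treating an interval before all intervals nested in it. When an interval is treated, every index in its interior is $0$ or is still a singleton. By Lemma~\ref{lem:Moves}(d), we may replace $a_{ij}$ by an arc which follows the interval and passes each intermediate disk on whichever side we choose. The interval contains at most one gap, so this arc can be chosen inside one lune. Thus each merge is an operator $Z_c$ along a twist curve, and $Y$ is a generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:One}(b)]
Necessity is Lemma~\ref{lem:Obstruct}. Let $G$ be planar with no two disjoint cycles. If a vertex meets every cycle, then the complement of its region has genus $0$, and Lemma~\ref{lem:Dominate} applies. Otherwise, repeatedly delete vertices of degree at most $1$ and suppress vertices of degree $2$. By Lemma~\ref{lem:Minor} this does not change $\mu$, and we reach a graph of minimum degree at least $3$ in which no vertex meets every cycle. By Theorem~\ref{thm:Lovasz} and planarity, this graph is a minor of a graph in Lemma~\ref{lem:Wheel} or Lemma~\ref{lem:Bipyramid}.
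\end{proof}

\section{Proof of the main theorem}

If $F$ is connected, then $\mu(\Sigma_F)=1$ by Lemma~\ref{lem:Dominate}. We next exclude the surfaces not listed in Theorem~\ref{thm:Main}.

\begin{lem}\label{lem:Necessary}
If $F$ is disconnected and is not the union of an annulus and a connected surface of genus at least $2$, then $\mu(\Sigma_F)\ge2$.
\end{lem}
\begin{proof}
If all components of $F$ are planar, the dual graph has two disjoint cycles, and Lemma~\ref{lem:Obstruct} applies.

Otherwise let $F_1,\dots,F_r$ be the non-planar components, and let $n$ be the total first Betti number of the planar ones. By Lemma~\ref{lem:Minor} we may compress along the sutures of the $F_k$ and assume that these surfaces are closed. Let $H_k^\pm$ be the homology of the two copies of $F_k$. The {\it product matching} matches each handle of $H_k^+$ with the corresponding handle of $H_k^-$. In each of three cases we find two independent $\Gamma$--invariant additive functions, and then Lemma~\ref{lem:Additive} applies.

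{\it Case 1: $r\ge2$.} Compress along all remaining sutures and discard the spheres. Let $U=\bigoplus_kH_k^-$ and $U'=H_1^+\oplus\bigoplus_{k>1}H_k^-$. Both $\phi_U$ and $\phi_{U'}$ equal $1$ on the product matching. After we exchange the partners of one handle of $H_1^+$ and one handle of $H_2^+$, we have $\phi_U=1$ and $\phi_{U'}=0$.

{\it Case 2: $r=1$ and $n\ge2$.} Compress along sutures until $H=H_1^+\oplus H_1^-\oplus H'$, where $H'$ has two handles $(f_i,d_i)$ and the $f_i$ span the classes of the sutures. Let $U$ be spanned by $H_1^-$ and these two $f_i$. Let $\phi'$ be the wedge product of the volume form of $H_1^+$ and the intersection form of $H_1^-$. On the product matching, $\phi_U=1$ and $\phi'=0$. Now break one pair of this matching and match its two members with the two handles of $H'$. The new Lagrangian maps onto $H_1^+$, and the intersection form of $H_1^-$ is nonzero on the kernel. So $\phi'=1$ on it.

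{\it Case 3: $r=n=1$, and $F_1$ has genus $1$.} Now $S$ consists of three tori. Write $H=H^{(1)}\oplus H^{(2)}\oplus H^{(3)}$, with $f_3$ the class of the sutures. Let $U=H^{(2)}\oplus\F_2f_3$. Let $w(L)$ be the number of nonzero vectors of $L$ that lie in one of the summands, and let $\phi'=1+w$ mod $2$.

We claim that $\phi'$ is additive. On the pencil of $\Lambda$, the sum of $w$ is congruent to the number of such vectors in $\Lambda^\perp$, and hence to the number of $k$ with $\Lambda^\perp\cap H^{(k)}\ne0$. We have $\Lambda^\perp\cap H^{(k)}=0$ exactly when the intersection form of $H^{(k)}$ is nonzero on the plane $\Lambda$. As $\Lambda$ is isotropic, this happens for an even number of $k$. So the sum of $w$ is odd, which proves the claim.

On the product matching, $\phi_U=1$ and $\phi'=0$. On the span of $f_1+f_2$, $f_2+f_3$ and $d_1+d_2+d_3$, we have $\phi'=1$.
\end{proof}

From now on, $F$ is the union of an annulus and a connected surface $F_1$ of genus $h\ge2$. Let $P=F_1\times[0,1]$, with regions $R_\pm$. Then $S=\partial P\sqcup\T$, where $\T$ is a torus whose sutures are parallel to a curve $m$. Let $V$ be the exterior of an unknot in $S^3$, with $\partial V=\T$ and with $m$ a meridian of the unknot. Thus $P\#V$ is the connected sum of the two products.

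Orient $m$. For $M\in\cB(\partial P)$ and an oriented simple closed curve $c\subset\partial P$, let $K_c\subset M\#V$ be the connected sum of the framed push-ins of $c$ and $m$. When $M=P$ and $c$ lies in $R_+$ or $R_-$, this knot depends only on the corresponding curve in $F_1$. In that case let $N_c$ and $W_c$ be its $0$-- and $(-1)$--surgeries.

A diffeomorphism $\phi$ of $F_1$ fixing the boundary induces $\phi\times\mathrm{id}$, which takes $K_c$ to $K_{\phi(c)}$. So the $W_c$ with $c$ non-separating lie in one $\Gamma$--orbit, which we call $W$.

The $(-1)$--surgery on the push-in of $c$ turns $P$ into another product. It turns the unknot, which is a meridian of the surgery curve, into a copy of $c\times\{\frac12\}$. So $W$ is the manifold described in Theorem~\ref{thm:Main}.

\begin{lem}\label{lem:Reduce}
The manifolds $P\#V$ and $N_c$, for oriented simple closed curves $c\subset F_1$, generate $\cX(\Sigma_F)$.
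\end{lem}
\begin{proof}
Let $\cS\subset\cB(S)$ be generated by their $\Gamma$--orbits. Let $\widehat S$ be the connected sum of the components of $S$, and let $p\colon\cB(\widehat S)\to\cB(S)$ attach $2$--handles along the necks. Choose $g$ twist curves with connected complement in $\widehat S$: take $h$ curves in each of $R_\pm$, all but one of the sutures of $P$ (if there are any), and $m$. Identify $\widehat S$ with the surface of Section~\ref{sec:Model}, so that these curves are the $b_{0i}$, with $m=b_{0g}$. We can arrange that the summand $\T$ is a neighborhood of $d_g\cup b_{0g}$, and that $d_g$ bounds a disk in $V$.

By Proposition~\ref{prop:BB} and Lemma~\ref{lem:Moves}(c), it suffices to show $p(Y_\pi)\in\cS$ when no index is grounded.

If $\{g\}$ is a block, then $p(Y_\pi)=M\#V$ for some $M\in\cB(\partial P)$. The manifold $M$ is surgery on a link in $P$, which can be pushed into a collar of $R_-$. So $M\#V\in\cS$ by Lemma~\ref{lem:Collar}.

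Otherwise, let $i$ be the element preceding $g$ in its block, and let $\pi'$ be obtained by detaching $g$. By (\ref{eq:Slide}), $Y_\pi=Z_{b_{ig}}Y_{\pi'}$. The curve $b_{ig}$ is a band sum of $c=b_{0i}$ and $m$, along an arc which crosses the neck of $\T$ once. Hence $p(Y_\pi)$ is the $0$--surgery on $K_c\subset M\#V=p(Y_{\pi'})$, for one orientation of $c$. Up to isotopy $c$ lies in one of $R_\pm$. Push a surgery link for $M$ into a collar of the other one, away from $K_c$. Then $p(Y_\pi)$ is obtained from $N_c$ by surgery in that collar, and Lemma~\ref{lem:Collar} applies again.
\end{proof}

\begin{lem}\label{lem:Lantern}
The manifold $W$ generates $P\#V$ and every $N_c$.
\end{lem}
\begin{proof}
Since $h\ge2$, any $c\subset R_+$ is a boundary curve of a pair of pants $\Pi\subset R_+$ whose other boundary curves $a,a'$ are non-separating. Indeed, if $c$ is non-separating, choose $a$ disjoint from $c$ with $a\cup c$ non-separating. If $c$ separates, choose a non-separating curve $a$ on a side of positive genus. In both cases let $a'$ be a band sum of $a$ and $c$.

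Form the boundary connected sum $M=P\natural V$ at a disk just outside $\Pi$ and next to $a'$. Let $p$ attach a $2$--handle along the neck, so that $p(M)=P\#V$. Join $a'$ to one side of $m$ by an arc. A neighborhood of $\Pi$, this arc and $m$ is a four-holed sphere. Its boundary curves are $a,c,m,\hat a'$, and it contains lantern curves $a',\hat a,\hat c$, where a hat denotes a band sum with $m$. The two sides of $m$ correspond to the two orientations of $c$, so we may assume that $\hat c$ gives $K_c$.

Consider the triad
\[
T_{\hat a'}M,\qquad T_{\hat c}^{-1}T_{\hat a'}M,\qquad Z_{\hat c}T_{\hat a'}M.
\]
The map $p$ takes its first member to $W_{a'}$.

The lantern relation reads $T_aT_cT_mT_{\hat a'}=T_{\hat c}\Phi$, where $\Phi$ is the product of $T_{\hat a}$ and $T_{a'}$ in some order. So the second member is $(T_aT_cT_m)^{-1}\Phi M$. On $M$, the twist $T_{a'}$ has the same effect as a twist along the copy of $a'$ in $R_-$, and that twist commutes with $T_{\hat a}$. So for either order, $p$ takes the second member into $\Gamma W_a$.

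The curve $\hat a'$ is disjoint from $\hat c$ and is a band sum of $a$ and $\hat c$. By Lemma~\ref{lem:Basic}, the third member is
\[
T_{\hat a'}Z_{\hat c}M=T_aZ_{\hat c}M,
\]
which $p$ takes to $T_aN_c$. Since $a$ and $a'$ are non-separating, $W$ generates $N_c$.

Finally, for non-separating $c$ the manifolds $P\#V$, $N_c$ and $W_c$ form a triad.
\end{proof}

By Lemmas~\ref{lem:Reduce} and \ref{lem:Lantern}, $W$ generates $\cX(\Sigma_F)$.

To see that $P\#V$ does not, choose handles for $H$ so that the last one spans $H_1(\T;\F_2)$. Let $U$ be spanned by this handle and $f_2,\dots,f_{g-1}$. Every Lagrangian in the $\Gamma$--orbit of $L_{P\#V}$ meets $H_1(\T;\F_2)$ nontrivially, so $\phi_U$ vanishes on this orbit. But $\phi_U=1$ on the matching whose only pair consists of the first and last handles. By Lemma~\ref{lem:Additive}, $P\#V$ is not a generator. Together with Lemma~\ref{lem:Necessary}, this proves Theorem~\ref{thm:Main}.

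\begin{thebibliography}{9}

\bibitem{BB} J. Baldwin and J. Bloom, {\it The monopole category and invariants of bordered $3$--manifolds}, unpublished; the generation theorem is stated in \cite{Culler}.

\bibitem{BlBr} A. Blokhuis and A. E. Brouwer, {\it The universal embedding dimension of the binary symplectic dual polar space}, Discrete Math. 264 (2003), 3--11.

\bibitem{Culler} L. Culler, {\it $3$--manifolds modulo surgery triangles}, arXiv:1410.3755.

\bibitem{FM} B. Farb and D. Margalit, {\it A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{KKY} H. A. Kierstead, A. V. Kostochka and E. C. Yeager, {\it The $(2k-1)$--connected multigraphs with at most $k-1$ disjoint cycles}, arXiv:1406.7453.

\bibitem{Lovasz} L. Lov\'asz, {\it On graphs not containing independent circuits} (Hungarian), Mat. Lapok 16 (1965), 289--299.

\bibitem{Ni} Y. Ni, {\it Generation of sutured manifolds}, arXiv:2502.02808.

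\bibitem{NTH} S. Norine, R. Thomas and H. van der Holst, {\it On $2$--cycles of graphs}, arXiv:1711.04232.

\end{thebibliography}

\end{document}
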